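\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}

\newcommand{\M}{\mathcal{M}}
\newcommand{\hM}{\hat{\mathcal{M}}}
\newcommand{\bM}{\hat{\partial}\mathcal{M}}
\newcommand{\up}{{\uparrow}}
\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Reflectivity and the metrizability of the future causal completion of spacetimes with timelike boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Costa e Silva, Flores and Herrera proved that the future causal completion of a globally hyperbolic spacetime with (possibly empty) timelike boundary has a metrizable topology in which the spacetime is an open dense subspace, chronological futures and pasts are open, and future-directed chains converge to their future limits. We determine all the spacetimes for which such a topology exists. A past distinguishing spacetime admits one if and only if it is future reflecting and satisfies a weak form of past reflectivity, and the topology can then be chosen completely metrizable. This class strictly contains the causally continuous spacetimes, but omits some stably causal, future reflecting ones. If the topology is only required to be Hausdorff, the exact condition is that no future-inextendible timelike curve be partially imprisoned, so every strongly causal spacetime qualifies. For causally continuous spacetimes our topology is canonical, and for globally hyperbolic ones it is the closed limit topology.
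\end{abstract}

\section{Introduction}

The causal boundary, or $c$-boundary, of Geroch, Kronheimer and Penrose \cite{GKP} provides ideal endpoints for the timelike curves of a spacetime $\M$, using nothing but its chronological relation. The future half of the construction is the set $\hM$ of indecomposable past sets. As an ordered set, $\hM$ is by now well understood. Harris \cite{Harris98} characterized it by a universal property, and it has recently been identified with standard completions from order theory \cite{Gigli,Minguzzi}.

Its topology is a more delicate matter. The chronological topology \cite{Harris00,FHS11} is available for every strongly causal spacetime, but it can fail to be Hausdorff even under global hyperbolicity. Flores, Herrera and S\'anchez \cite{FHS16} showed how to refine the topology of a completion so as to separate the points of the spacetime from the ideal points, but this does not separate ideal points from each other. Stronger separation properties have been obtained near the top of the causal ladder, beginning with the work of Budic and Sachs \cite{BS} and of Beem \cite{Beem} on causally continuous spacetimes.

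Costa e Silva, Flores and Herrera \cite{CFH} asked when the Hausdorff property can be had without giving up the other useful features of the completion. For globally hyperbolic spacetimes with timelike boundary they showed that the {\em closed limit topology} (CLT) on $\hM$ is metrizable and has four properties \cite[Theorems 5.1 and 5.2]{CFH}: the spacetime is dense, it is an open subspace, chronological futures and pasts are open, and future-directed chains converge to their future limits. We call a topology with these four properties {\em good}. M\"uller \cite{Muller} traced the CLT back to \cite{Beem} and studied it systematically. By his work and Beem's, for causally continuous spacetimes the CLT is still metrizable, contains the spacetime as an open dense subspace and makes chains converge. To our knowledge this is the widest class for which a metrization theorem was available. Even there the CLT need not be good, because pasts need not be open (Example \ref{ex:cover}).

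The purpose of this paper is to find the exact range of validity of the conclusion of \cite{CFH}. We assume only that $\M$ is past distinguishing, which is what is needed for $\M$ to be a subset of $\hM$. Our main result, Theorem \ref{main}, says that {\em $\hM$ has a good metrizable topology if and only if $\M$ is future reflecting and weakly past reflecting}. The second condition appears to be new. Ordinary past reflectivity asks that $\ov{I^+(y)}\subset I^+(x)$ whenever $x\ll y$. The weak version asks only that for each past set $W$ and each $x\in W$ there be {\em some} $y\in W$ with
\[
\ov{W\cap I^+(y)}\subset I^+(x).
\]
The same theorem says that {\em $\hM$ has a good Hausdorff topology if and only if no future-inextendible timelike curve is partially imprisoned}. In particular one exists for every strongly causal spacetime. Finally, a good metrizable topology {\em containing the CLT} exists precisely for causally continuous spacetimes. There is then a coarsest one, which in the globally hyperbolic case is the CLT itself.

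Once past reflectivity fails, the inclusion of $\M$ in $\hM$ is discontinuous for the CLT, so a different construction is needed. The key step is to find, inside each $I^+(x)$, a single closed set that eventually contains every endless chain entering $I^+(x)$. This turns the relation $x\in P$, for ideal points $P$, into the boundary value of a continuous function on $\M$, and the topology is assembled from such functions. Outside the causally continuous class the result depends on choices, although the topologies it induces on $\M$ and on the boundary do not. As in \cite{CFH}, we deal only with the future completion, and make no claim about the total $c$-completion of \cite{FHS11}.

In section \ref{s2} we fix conventions and introduce the causality conditions. In section \ref{s3} we describe the completion and state the main theorem.

Section \ref{s4} collects the facts about closed limits of past sets that we need. Sections \ref{s5} and \ref{s6} treat the Hausdorff and the metrizable case, respectively.

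Section \ref{s7} gives four flat examples that mark the limits of the classes involved. A local lemma, needed because of the timelike boundary, is proved in the appendix.

\section{Causality in spacetimes with timelike boundary}\label{s2}

\subsection{Generalities}

Throughout, $(\M,g)$ is a connected, time-oriented smooth Lorentzian manifold of dimension at least $2$, with a possibly empty smooth timelike boundary; see \cite{AFS}. Timelike curves are piecewise smooth. For $A\subset\M$, the symbols $\ov A$ and ${\rm Fr}\,A$ always denote the closure and the frontier in the manifold topology. We fix a countable dense set $S\subset\M$ and an exhaustion of $\M$ by compact sets $K_j\subset{\rm int}\,K_{j+1}$.

The chronological relation $\ll$ is open \cite[Prop.~2.6]{AFS}, and $p\in\ov{I^\pm(p)}$ for every $p$. A {\em past set} is a set $W=I^-(W)$. It is open, and
\begin{equation}\label{closure}
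x\in\ov W\iff I^-(x)\subset W.
\end{equation}
Indeed, if $x\in \ov W$ and $z\ll x$, then the neighborhood $I^+(z)$ of $x$ meets $W$, so $z\in W$. The converse follows from $x\in\ov{I^-(x)}$. The dual statement holds for future sets.

The next lemma is standard when there is no boundary. The general case is proved in the appendix.

\begin{lemma}\label{local}
Every point has arbitrarily small compact neighborhoods $K$ with the following property. If $x_n$ is joined to $r_n$ by a future-directed timelike curve in $K$, and $x_n\to x$, $r_n\to r$, then $I^-(x)\subset I^-(r)$ and $I^+(r)\subset I^+(x)$.
\end{lemma}

In particular, if a future-directed timelike curve $\gamma$ has a future endpoint $p$, then $I^-(\gamma)=I^-(p)$. One inclusion follows from the lemma with $x_n$ a fixed late point of $\gamma$, and the other from \eqref{closure}.

\subsection{Imprisonment and reflectivity}

\begin{definition}\label{conditions}
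The spacetime $(\M,g)$ is
\begin{itemize}
\item {\em past distinguishing} if $I^-(p)=I^-(q)$ implies $p=q$;
\item {\em non-imprisoning} if every future-directed timelike curve $\gamma:[a,b)\to\M$ that has a cluster point as the parameter tends to $b$ converges to that point (that is, no future-inextendible timelike curve is partially imprisoned in a compact set);
\item {\em future reflecting} if $\ov{I^-(w)}\subset I^-(q)$ whenever $w\ll q$;
\item {\em past reflecting} if $\ov{I^+(y)}\subset I^+(x)$ whenever $x\ll y$;
\item {\em causally continuous} if it is past distinguishing, future reflecting and past reflecting;
\item {\em weakly past reflecting} if for every past set $W$ and every $x\in W$ there exists $y\in W$ with $\ov{W\cap I^+(y)}\subset I^+(x)$.
\end{itemize}
\end{definition}

By \eqref{closure}, future reflectivity says that $I^-(p)\subset I^-(q)$ implies $I^+(q)\subset I^+(p)$. It is the same as being {\em past-determined} in the sense of \cite{Harris98,CFH}. Without boundary, our definition of causal continuity is equivalent to the usual one \cite{HS}. If both reflectivity conditions hold, then
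\begin{equation}\label{reflect}
x\in\ov{I^-(p)}\iff p\in\ov{I^+(x)}.
\end{equation}
A past reflecting spacetime is weakly past reflecting, since any $y\in W\cap I^+(x)$ will do. Globally hyperbolic spacetimes with timelike boundary are distinguishing and satisfy $\ov{I^\pm(p)}=J^\pm(p)$, so they are causally continuous. Strongly causal ones are past distinguishing and non-imprisoning. For these last facts see \cite[Props.~2.1, 2.3 and 2.4]{CFH} and \cite{AFS}.

\begin{proposition}\label{wpr-ni}
A past distinguishing, weakly past reflecting spacetime is non-imprisoning.
\end{proposition}

\begin{proof}
Let $p$ be a cluster point of $\gamma$, and put $P=I^-(\gamma)$. By \eqref{closure}, $I^-(p)\subset P$. Given $x\in P$, choose $y\in P$ with $\ov{P\cap I^+(y)}\subset I^+(x)$. The curve is eventually in $P\cap I^+(y)$, so $x\ll p$. Thus $P=I^-(p)$, and by past distinction $p$ is the only cluster point. If $\gamma$ did not converge to $p$, it would meet the frontier of a small compact neighborhood of $p$ at parameters tending to $b$, and so would have a second cluster point.
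\end{proof}

{\em From now on, $(\M,g)$ is assumed to be past distinguishing.}

\section{The future $c$-completion and its good topologies}\label{s3}

A {\em chain} is a sequence with $x_n\ll x_{n+1}$ for all $n$. It {\em generates} the set $\bigcup_nI^-(x_n)$, and it is {\em endless} if it has no cluster point in $\M$. An {\em indecomposable past set} (IP) is a non-empty past set $P$ which is directed, meaning that any two of its points lie in the past of a third. Equivalently, $P$ is generated by a chain \cite{GKP}, \cite[Prop.~3.4]{CFH}. This chain can be taken to start at any given point of $P$.

The {\em future $c$-completion} $\hM$ is the set of all IPs. We identify $p\in\M$ with $I^-(p)\in\hM$. The remaining IPs are the {\em terminal} ones (TIPs), and they form the {\em future $c$-boundary} $\bM=\hM\setminus\M$. For $P\in\hM$ put
\[
\up P=I^+\big(\{w\in\M: P\subset I^-(w)\}\big),\qquad
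F(P)=\begin{cases}I^+(p)&\text{if }P=I^-(p),\\ \up P&\text{if }P\in\bM.\end{cases}
\]
Following Harris \cite{Harris98}, we extend the chronological relation of $\M$ to $\hM$ by
\[
P\ll Q\iff F(P)\cap Q\neq\emptyset.
\]
The corresponding futures and pasts of a point $x\in\M$ are
\[
\hat I^+(x)=\{P\in\hM: x\in P\},\qquad \hat I^-(x)=\{P\in\hM:x\in F(P)\},
\]
and they meet $\M$ in $I^\pm(x)$. Every $\hat I^\pm(P)$ is a union of such sets. Note that $\M$ is future reflecting exactly when $F(P)=\up P$ for all $P\in\hM$. In that case $\ll$ is the relation used in \cite{CFH}; see also Remark \ref{otherrelation}.

A chain $(P_n)$ in $\hM$ is increasing for inclusion, and its union $P$ is an IP. Those terms that belong to $\M$ are points of $P$. If there are infinitely many of them, they form a chain in $\M$ generating $P$.

\begin{lemma}\label{chains}
Suppose that $\M$ is non-imprisoning.
\begin{enumerate}[label=(\alph*)]
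\item A chain in $\M$ that generates a TIP is endless, and one that generates $I^-(p)$ converges to $p$.
\item A chain in $\hM$ with union $I^-(p)$ is eventually in $\M$, and converges to $p$ in the manifold topology.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose a chain has a cluster point $r$. A timelike curve through its terms then converges to $r$, so the chain converges to $r$ and generates $I^-(r)$. This gives the first claim.

Now let $(x_n)$ generate $I^-(p)$, and take a second chain on a timelike curve ending at $p$, converging to $p$. Both generate the same set, so suitable subsequences interleave into a single chain. That chain clusters at $p$, hence converges to $p$. So $(x_n)$ clusters at $p$, and therefore converges to $p$.

(b) Choose $z_n\in F(P_n)\cap P_{n+1}$. Then $z_{n-1}\in P_n\subset I^-(z_n)$, so $(z_n)$ is a chain generating $I^-(p)$. Let $K$ be a compact neighborhood of $p$. Whenever $P_n$ is a TIP, (a) gives a point of $P_n\cap I^+(z_{n-1})$ outside $K$, and we insert it between $z_{n-1}$ and $z_n$. The enlarged chain still generates $I^-(p)$, so it converges to $p$. Hence only finitely many $P_n$ are TIPs, and (a) applies to the others.
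\end{proof}

The following are the properties established for the CLT in \cite[Theorem 5.2]{CFH}. In (G4) we record the limit, which is identified in the proof given there.

\begin{definition}\label{good}
A topology on $\hM$ is {\em good} if:
\begin{enumerate}[label=(G\arabic*)]
\item $\M$ is dense in $\hM$;
\item $\M$ is open in $\hM$ and inherits its manifold topology;
\item $\hat I^+(P)$ and $\hat I^-(P)$ are open for every $P\in\hM$;
\item every chain in $\hM$ converges to its union.
\end{enumerate}
\end{definition}

Clearly (G4) implies (G1), and it is enough to check (G3) for $P\in\M$.

\begin{lemma}\label{tails}
Let $\hM$ carry a topology satisfying (G4).
\begin{enumerate}[label=(\alph*)]
\item Every neighborhood $N$ of $P\in\hM$ contains $P\cap I^+(y)$ for some $y\in P$.
\item If the topology is metrizable, then every sequence $P_1\subset P_2\subset\cdots$ in $\hM$ converges to its union.
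\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose not, and let $(x_n)$ generate $P$. Since $P$ is directed, we can inductively choose $y_{n+1}\in P\setminus N$ in the future of both $y_n$ and $x_n$. The chain $(y_n)$ generates $P$ and avoids $N$, contrary to (G4).

(b) The union $P$ is an IP. Let $N$ be a closed neighborhood of $P$, and choose $y$ as in (a). For large $n$ we have $y\in P_n$, so $P_n$ is generated by a chain in $P\cap I^+(y)\subset N$. By (G4), $P_n\in N$.
\end{proof}

Two particular topologies enter the main theorem. The first is the CLT, denoted by $\tau_c$. It is the metrizable topology in which $P_n\to P$ means $\liminf P_n=\limsup P_n=\ov P$ \cite[section 4]{CFH}. Here $\liminf P_n$ (resp.\ $\limsup P_n$) is the set of points all of whose neighborhoods meet all but finitely many (resp.\ infinitely many) of the $P_n$. The second is the following conformally invariant topology.

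\begin{definition}\label{taustar}
The topology $\tau_*$ on $\hM$ is generated by the open subsets of $\M$, the sets $\hM\setminus K$ with $K\subset\M$ compact, and the sets $\hat I^+(x)$, $\hat I^-(x)$ and
\[
E(x)=\big(\M\setminus\ov{I^+(x)}\big)\cup\{P\in\bM: x\notin\ov P\},\qquad x\in\M.
\]
\end{definition}

The sets $E(x)$ are a variant of the exterior sets of \cite{GKP}. Complements of compact sets were used for separation in \cite{FHS16}, and common futures $\up P$ in \cite{BS}. Recall that a space is {\em Polish} if it is separable and completely metrizable.

\begin{theorem}\label{main}
Let $(\M,g)$ be a past distinguishing spacetime with (possibly empty) timelike boundary.
\begin{enumerate}[label=(\roman*)]
\item $\hM$ admits a good Hausdorff topology if and only if $\M$ is non-imprisoning. In that case $\tau_*$ is good, Hausdorff and second countable, and it induces a Polish topology on $\bM$.
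\item $\hM$ admits a good metrizable topology if and only if $\M$ is future reflecting and weakly past reflecting. In that case there is a good Polish topology that agrees with $\tau_*$ on $\bM$.
\item $\hM$ admits a good metrizable topology containing $\tau_c$ if and only if $\M$ is causally continuous. In that case $\tau_*$ is the coarsest such topology, and it is Polish. If $\M$ is globally hyperbolic, then $\tau_*=\tau_c$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{otherrelation}
The relation in \cite{CFH} is $P\ll'Q\iff\up P\cap Q\neq\emptyset$. Suppose that (G2) holds and that $\ll'$-pasts are open. If $w\ll q$ and $p\in\ov{I^-(w)}$, then $p\ll'q$. Hence $p'\ll'q$ for some $p'\in I^+(p)$, and so $p\in I^-(p')\subset I^-(q)$. Thus $\M$ is future reflecting, and the two relations coincide. Consequently, if $\ll'$ is used in Definition \ref{good}, parts (ii) and (iii) of the theorem are unchanged, and future reflectivity must be added to the condition in (i).
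\end{remark}

\section{Closed limits of past sets}\label{s4}

For each pair $s\ll s'$ in $S$ choose a future-directed timelike curve $c:[0,1]\to\M$ from $s$ to $s'$, and let $\mathcal C$ be the resulting countable family. For $c\in\mathcal C$ and a past set $W$ define
\[
u_c(W)=\sup\big(\{0\}\cup\{a: c(a)\in W\}\big),\qquad
v_c(W)=\inf\big(\{1\}\cup\{a: W\subset I^-(c(a))\}\big).
\]
Let $0\le a<1$ and $0<b\le 1$. The openness of $\ll$ and \eqref{closure} give
\begin{align}
u_c(W)>a&\iff c(a)\in W, & u_c(W)<b&\iff c(b)\notin\ov W,\label{ulevels}\\
v_c(P)<b&\iff c(b)\in\up P, & v_c(P)\le a&\iff P\subset I^-(c(a'))\ \text{ for all }a'\in(a,1].\label{vlevels}
\end{align}
Moreover, for $x\in\M$ and $P\in\hM$ the density of $S$ gives
\begin{equation}\label{dense}
\begin{aligned}
x\in W&\iff u_c(W)>0\ \text{ for some $c\in\mathcal C$ with }x\ll c(0),\\
x\notin\ov W&\iff u_c(W)<1\ \text{ for some $c\in\mathcal C$ with }c(1)\ll x,\\
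x\in\up P&\iff v_c(P)<1\ \text{ for some $c\in\mathcal C$ with }c(1)\ll x.
\end{aligned}
\end{equation}

The next result identifies the CLT with what domain theorists call the Lawson topology. Its completeness is a known phenomenon in that setting \cite{Gierz}, but we include a direct proof.

\begin{proposition}\label{clt}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item The CLT is generated by the sets $\{P:x\in P\}$ and $\{P:x\notin\ov P\}$, $x\in\M$. It is also the coarsest topology making all the $u_c$ continuous.
\item $(\hM,\tau_c)$ is Polish.
\item Increasing sequences converge to their unions in $\tau_c$, and each $v_c$ is lower semicontinuous for $\tau_c$.
\item If $\M$ is non-imprisoning, then $\bM$ is closed in $\tau_c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the set of all past sets, including $\emptyset$, with the topology generated by the sets $\{W:x\in W\}$ and $\{W:x\notin\ov W\}$. By \eqref{ulevels} and \eqref{dense}, the map $(u_c)_{c\in\mathcal C}$ embeds $\mathcal P$ in $[0,1]^{\mathcal C}$. So $\mathcal P$ is metrizable.

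(a) It suffices to compare convergent sequences. Let $W_n\to W$ in $\mathcal P$. Then $W\subset\liminf W_n$, and the latter set is closed. If $x\notin\ov W$, take $x'\ll x$ outside $\ov W$. Eventually $x'\notin W_n$, so the neighborhood $I^+(x')$ of $x$ misses $W_n$. Hence $\limsup W_n\subset\ov W$.

Conversely, suppose that $\liminf W_n=\limsup W_n=\ov W$. If $x\in W$, then $I^+(x)$ meets $W$. So it eventually meets $W_n$, which gives $x\in W_n$. If $x\notin\ov W$, then some neighborhood of $x$ eventually misses $W_n$.

(b) We first show that $\mathcal P$ is compact. Given $(W_n)$, pass to a subsequence along which each $s\in S$ is either eventually in $W_n$ or eventually outside $W_n$. Let $A\subset S$ consist of the points of the first kind, and put $W=I^-(A)$. If $x\in W$, then eventually $x\in W_n$. If $x\notin\ov W$, take $s\in S\cap I^-(x)$ outside $\ov W\supset A$. Eventually $s\notin W_n$, and then $x\notin\ov{W_n}$ by \eqref{closure}. So $W_n\to W$.

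Now $W\in\mathcal P$ is an IP if and only if it is non-empty and, for all $s,s'\in S$, either $\{s,s'\}\not\subset W$ or $W$ meets $I^+(s)\cap I^+(s')$. Non-emptiness is an open condition. Each of the other countably many conditions defines the union of a closed set and an open set. Hence $\hM$ is a $G_\delta$ subset of $\mathcal P$, and so is Polish.

(c) The first claim is immediate from (a). By (a), each set $\{P:P\subset I^-(w)\}$ is closed, so the second claim follows from \eqref{vlevels}.

(d) Suppose that a sequence of TIPs $P_n$ converges to $I^-(p)$. Take a neighborhood $K$ of $p$ as in Lemma \ref{local}, and points $x_n\in I^-(p)\cap{\rm int}\,K$ tending to $p$. After passing to a subsequence of $(P_n)$ we have $x_n\in P_n$. By Lemma \ref{chains}(a), some future-directed timelike curve in $P_n$ starts at $x_n$ and leaves $K$. Let $r_n$ be its first point on ${\rm Fr}\,K$. We may assume that $r_n\to r\in{\rm Fr}\,K$, so $r\neq p$. Lemma \ref{local} gives $I^-(p)\subset I^-(r)$. But $r\in\limsup P_n=\ov{I^-(p)}$, so $I^-(r)\subset I^-(p)$. This contradicts past distinction.
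\end{proof}

\section{Good topologies I: the Hausdorff case}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Suppose that $\hM$ has a good Hausdorff topology. If $\M$ failed to be non-imprisoning, some chain $(x_n)$ in $\M$ would have a subsequence converging to a point $p$, without itself converging to $p$. By (G4) the chain converges in $\hM$, and by uniqueness of limits its limit is $p$. This contradicts (G2).

Conversely, let $\M$ be non-imprisoning.

\smallskip\noindent{\em Step 1: $\tau_*$ is good.} Each generating set meets $\M$ in an open set, so (G2) holds. Property (G3) holds by definition. For (G4), let $(P_n)$ be a chain with union $P$. If $P\in\M$, apply Lemma \ref{chains}(b). If $P$ is a TIP, we check that each generating set containing $P$ eventually contains $P_n$.
\begin{itemize}
\item For $\hM\setminus K$, this follows from Lemma \ref{chains}(a).
\item If $P\in\hat I^+(x)$, then $x\in P$, so $x\in P_n$ for large $n$.
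\item If $P\in\hat I^-(x)$, then $P\subset I^-(w)$ for some $w\ll x$. The terms that are TIPs are subsets of $I^-(w)$, and the other terms are points of $P\subset I^-(x)$. So all terms lie in $\hat I^-(x)$.
\item If $P\in E(x)$, then $x\notin\ov{P_n}$ for all $n$, so the terms that are TIPs lie in $E(x)$. The other terms are points of $P$. The open set $P$ misses $I^+(x)$, hence also $\ov{I^+(x)}$, so these terms lie in $E(x)$ too.
\end{itemize}

\noindent{\em Step 2: $\tau_*$ is Hausdorff and second countable.} A point of $\M$ is separated from any other point of $\hM$ by ${\rm int}\,K$ and $\hM\setminus K$, for a suitable compact $K$. If $P,Q$ are TIPs with $P\not\subset Q$, choose $x'\in P\setminus Q$ and $x\in P\cap I^+(x')$. Then $x\notin\ov Q$, so $\hat I^+(x)$ and $E(x)$ are disjoint neighborhoods of $P$ and $Q$.

The set $\hat I^\pm(x)$ is the union of the $\hat I^\pm(s)$ with $s\in S\cap I^\pm(x)$. The set $E(x)$ is the union of an open subset of $\M$ and the $E(s)$ with $s\in S\cap I^-(x)$. Therefore a countable base of $\M$, the sets $\hM\setminus K_j$, and the sets $\hat I^\pm(s)$ and $E(s)$ with $s\in S$ generate $\tau_*$.

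\smallskip\noindent{\em Step 3: the boundary is Polish.} On $\bM$, the topology $\tau_*$ is generated by the conditions $x\in P$, $x\notin\ov P$ and $x\in\up P$. By \eqref{vlevels}, \eqref{dense} and Proposition \ref{clt}(a),(c), it follows that
\begin{equation}\label{boundarytop}
\tau_*|_{\bM}\ \text{ is the coarsest topology on $\bM$ making all the $u_c$ and $v_c$ continuous.}
\end{equation}
So $(\bM,\tau_*)$ is homeomorphic to the graph of $(v_c)_{c\in\mathcal C}$ in $(\bM,\tau_c)\times[0,1]^{\mathcal C}$. This product is Polish by Proposition \ref{clt}(b),(d). The graph consists of the points $(P,(a_c))$ such that $v_c(P)\le a_c$ and $v_c(P)>a_c-1/k$ for all $c\in\mathcal C$ and $k\geq1$. By lower semicontinuity these conditions are closed and open, respectively. Hence the graph is a $G_\delta$ set, and is Polish.
\end{proof}

\section{Good topologies II: the metrizable case}\label{s6}

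\subsection{Necessity of the reflectivity conditions}

\begin{proposition}\label{nec1}
If $\hM$ has a good metrizable topology, then $\M$ is weakly past reflecting.
\end{proposition}

\begin{proof}
Suppose the condition fails for a past set $W$ and a point $x\in W$. Let $\delta$ be the distance, in a compatible metric, to the closed set $\hM\setminus\hat I^+(x)$, which is non-empty since it contains $x$. Choose $y_1\in W\cap I^+(x)$. Given $y_n\in W$, the set $\ov{W\cap I^+(y_n)}$ contains a point outside $I^+(x)$, and $\delta$ vanishes there. Since $\delta$ is continuous on $\M$, there is $y_{n+1}\in W\cap I^+(y_n)$ with $\delta(y_{n+1})<1/n$.

By (G4), the chain $(y_n)$ converges to the IP $P$ that it generates. Thus $\delta(P)=0$, that is, $x\notin P$. But $x\ll y_1$, a contradiction.
\end{proof}

\begin{proposition}\label{nec2}
If $\hM$ has a good metrizable topology, then $\M$ is future reflecting.
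\end{proposition}

\begin{proof}
Suppose that $w\ll q$ and that $Z=\ov{I^-(w)}\setminus I^-(q)$ is non-empty. Every TIP contained in $I^-(w)$ belongs to $\hat I^-(q)$. Therefore, as a subset of $\hM$,
\[
Z=\{P\in\hM:P\subset I^-(w)\}\setminus\hat I^-(q).
\]
By (G3) and Lemma \ref{tails}(b), $Z$ is closed under unions of increasing sequences. Since $\M$ is second countable, the union of a totally ordered family of open sets is the union of an increasing sequence of them. So Zorn's lemma gives $p\in Z$ for which $I^-(p)$ is maximal.

Since $p\neq w$, there is a neighborhood $K$ of $p$ as in Lemma \ref{local} with $w\notin K$. Take $x_n\in I^-(w)\cap{\rm int}\,K$ tending to $p$, and let $r_n$ be the first point on ${\rm Fr}\,K$ of a timelike curve from $x_n$ to $w$. We may assume that $r_n\to r$. Then $r\neq p$ and $r\in\ov{I^-(w)}$. By Lemma \ref{local}, $I^+(r)\subset I^+(p)$, so $r\notin I^-(q)$ and hence $r\in Z$. Also $I^-(p)\subset I^-(r)$, and the inclusion is strict by past distinction. This contradicts maximality.
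\end{proof}

\subsection{Construction of a Polish topology}

We say that a set {\em absorbs} a chain if it contains all but finitely many of its terms. The following is the key result. Its proof is an exhaustion argument of the kind familiar from the Cantor--Bendixson theorem and from Baire's theorem on functions of the first class.

\begin{proposition}\label{absorb}
Let $\M$ be weakly past reflecting, and let $x\in\M$. There is a closed subset $C_x$ of $\M$, contained in $I^+(x)$, that absorbs every endless chain meeting $I^+(x)$.
\end{proposition}

\begin{proof}
Call $y\in I^+(x)$ {\em tame} if some closed subset of $\M$ contained in $I^+(x)$ absorbs every endless chain meeting $I^+(y)$. Let $G$ be the union of the sets $I^+(y)$ with $y$ tame. It is a future set, possibly empty. By second countability, $G=\bigcup_jI^+(y_j)$ for countably many tame points $y_j$. Let $D_j$ be the corresponding closed sets, and put
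\[
C=\bigcup_j\big(D_j\setminus{\rm int}\,K_j\big).
\]
This union is locally finite, so $C$ is closed, and $C\subset I^+(x)$. An endless chain eventually leaves each $K_j$, so $C$ absorbs every endless chain meeting $G$. It remains to prove that $I^+(x)\subset G$.

By the dual of \eqref{closure}, it suffices to show that $x\in\ov G$. Suppose instead that $x$ belongs to the past set $W=\M\setminus\ov G$. Choose $y\in W$ with
\[
D:=\ov{W\cap I^+(y)}\subset I^+(x).
\]
Since $y\in D$, we have $y\in I^+(x)$. Consider an endless chain meeting $I^+(y)$. If all its terms lie in $W$, it is absorbed by $D$. Otherwise some term lies in $\ov G$, so the next one lies in $G$, and the chain is absorbed by $C$. Thus the closed set $C\cup D$ shows that $y$ is tame. But then $y\in\ov{I^+(y)}\subset\ov G$, contrary to $y\in W$.
\end{proof}

Call $f:\hM\to\R$ {\em chain-continuous} if $f|_\M$ is continuous for the manifold topology and $f(P_n)\to f(P)$ for every chain $(P_n)$ in $\hM$ with union $P$. Such functions are preserved by linear combinations, uniform limits, and composition with continuous functions $\R\to\R$. If $\M$ is non-imprisoning, then by Lemma \ref{chains}(b) the condition on chains needs checking only when $P$ is a TIP.

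\begin{lemma}\label{extend}
Let $\M$ be weakly past reflecting. For each $c\in\mathcal C$ there is a chain-continuous function $\tilde u_c$ that equals $u_c$ on $\bM$ and vanishes outside $\hat I^+(c(0))$.
\end{lemma}

\begin{proof}
By Proposition \ref{wpr-ni}, $\M$ is non-imprisoning. For $x\in\M$, choose a continuous function $e_x:\M\to[0,1]$ equal to $1$ on $C_x$ and to $0$ outside $I^+(x)$. Extend it to TIPs by putting $e_x(P)=1$ if $x\in P$, and $e_x(P)=0$ otherwise. Then $e_x$ vanishes outside $\hat I^+(x)$.

We claim that $e_x$ is chain-continuous. Let $(P_n)$ be a chain whose union $P$ is a TIP. If $x\notin P$, then $e_x(P_n)=0=e_x(P)$ for all $n$. If $x\in P$, then eventually $x\in P_n$, so $e_x$ equals $1$ on the late terms that are TIPs. The terms in $\M$, if there are infinitely many, form an endless chain meeting $I^+(x)$, and so are absorbed by $C_x$. This proves the claim.

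Now put
\[
\sigma_n=2^{-n}\sum_{j=0}^{2^n-1}e_{c(j2^{-n})}\qquad(n\geq0).
\]
These functions are chain-continuous and vanish outside $\hat I^+(c(0))$. By \eqref{ulevels}, for a TIP $P$ the number $2^n\sigma_n(P)$ counts the indices $j$ with $j2^{-n}<u_c(P)$. Hence, on $\bM$,
\[
u_c\le\sigma_n\le u_c+2^{-n}\qquad\text{and}\qquad|\sigma_{n+1}-\sigma_n|\le2^{-n}.
\]
Let $T_n(a)=\max\{-2^{-n},\min\{a,2^{-n}\}\}$, and define
\[
\tilde u_c=\sigma_0+\sum_{n\geq0}T_n\circ(\sigma_{n+1}-\sigma_n).
\]
The series converges uniformly on $\hM$, so $\tilde u_c$ is chain-continuous. It vanishes outside $\hat I^+(c(0))$. On $\bM$ the truncations have no effect, and the series telescopes to $u_c$.
\end{proof}

\begin{lemma}\label{vcont}
If $\M$ is future reflecting, then each $v_c$ is chain-continuous, and $\{v_c<b\}=\hat I^-(c(b))$ for $0<b\le1$.
\end{lemma}

\begin{proof}
The identity follows from \eqref{vlevels}, because $F(P)=\up P$ for all $P$. In particular $\{v_c<b\}\cap\M$ is open. For $0\le a<1$, \eqref{closure} and \eqref{vlevels} show that $\{v_c\le a\}\cap\M=\bigcap_{a'>a}\ov{I^-(c(a'))}$, which is closed. So $v_c|_\M$ is continuous. If $(P_n)$ is a chain with union $P$, then $v_c(P_n)\le v_c(P)$ by monotonicity, and $\liminf v_c(P_n)\geq v_c(P)$ by Proposition \ref{clt}(c).
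\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Necessity is the content of Propositions \ref{nec1} and \ref{nec2}. Conversely, let $\M$ be future reflecting and weakly past reflecting, hence non-imprisoning. Choose compactly supported continuous functions $\varphi_k:\M\to[0,1]$ such that the sets $\{\varphi_k>0\}$ form a countable base of $\M$. Extend them by zero to $\hM$. They are chain-continuous by Lemma \ref{chains}. Let $\tau$ be the coarsest topology on $\hM$ making continuous all the functions in the countable family
\[
\mathcal F=\{\varphi_k\}_k\cup\{\tilde u_c,\,v_c\}_{c\in\mathcal C}.
\]

\noindent{\em Step 1: $\tau$ is good.} All members of $\mathcal F$ are chain-continuous, which gives (G4) and hence (G1). They are continuous on $\M$, and the sets $\{\varphi_k>0\}$ are $\tau$-open, which gives (G2).

By \eqref{dense} and Lemma \ref{vcont}, $\hat I^-(x)$ is a union of sets $\{v_c<1\}$, so it is open. As for $\hat I^+(x)$, its points in $\M$ are interior points by (G2). If $P\in\hat I^+(x)$ is a TIP, \eqref{dense} gives $c\in\mathcal C$ with $x\ll c(0)$ and $\tilde u_c(P)=u_c(P)>0$. Then
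\[
P\in\{\tilde u_c>0\}\subset\hat I^+(c(0))\subset\hat I^+(x).
\]
This proves (G3).

\smallskip\noindent{\em Step 2: $\tau$ is Polish.} The $\varphi_k$ separate each point of $\M$ from every other point of $\hM$, and the $\tilde u_c$ separate TIPs. So $\mathcal F$ embeds $(\hM,\tau)$ in the Polish space $\R^{\mathcal F}$. By \eqref{boundarytop}, $\tau$ agrees with $\tau_*$ on $\bM$, so $\bM$ is a Polish subspace by part (i). The manifold $\M$ is also Polish. A subspace of a Polish space is Polish if and only if it is a $G_\delta$ set \cite[Theorem 3.11]{Kechris}. Since the union of two $G_\delta$ sets is $G_\delta$, the space $(\hM,\tau)$ is Polish.
\end{proof}

\begin{remark}
The two conditions in (ii) control the two halves of (G3). Proposition \ref{nec1} does not use the openness of pasts, and future reflectivity enters the construction only through the $v_c$. Omitting these functions, we find that $\hM$ has a metrizable topology with (G1), (G2), (G4) and open chronological {\em futures} if and only if $\M$ is weakly past reflecting. That topology can be chosen Polish and equal to the CLT on $\bM$.
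\end{remark}

\subsection{Comparison with the CLT}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Suppose that some good metrizable topology contains $\tau_c$. By (ii), $\M$ is future reflecting. Let $x\ll y$. By Proposition \ref{clt}(a) and (G2), the set $\{p\in\M:y\in\ov{I^-(p)}\}$ is closed. It contains $I^+(y)$, and by \eqref{closure} it is contained in $I^+(x)$. So $\M$ is past reflecting, and hence causally continuous.

Conversely, let $\M$ be causally continuous. By \eqref{reflect},
\[
E(x)=\{P\in\hM:x\notin\ov P\}.
\]
Hence $\tau_c\subset\tau_*$. Moreover, every good Hausdorff topology containing $\tau_c$ contains all the generating sets of $\tau_*$, since compact sets are closed in it.

As $\tau_*$ is good by (i), and the $u_c$ are $\tau_*$-continuous, they are chain-continuous. So we may take $\tilde u_c=u_c$ in the proof of (ii). The resulting good Polish topology $\tau$ contains $\tau_c$, and therefore contains $\tau_*$. On the other hand, every member of $\mathcal F$ is $\tau_*$-continuous. For $u_c$ we have just seen this. For $v_c$ it follows from Proposition \ref{clt}(c) and Lemma \ref{vcont}. Each $\varphi_k$ is continuous on the open set $\M$ and vanishes on the open complement of its support. Thus $\tau=\tau_*$, and this is the coarsest good metrizable topology containing $\tau_c$.

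Finally, if $\M$ is globally hyperbolic, then $\tau_c$ itself is good \cite[Theorem 5.2]{CFH}, so $\tau_*=\tau_c$.
\end{proof}

\section{Examples}\label{s7}

The following spacetimes are flat and have empty boundary. In each of them $t$ is a time function, so they are stably causal, and Theorem \ref{main}(i) applies. We write $\mathbb L^2$ for $\R^2$ with coordinates $(t,z)$ and metric $-dt^2+dz^2$.

We shall use the following observation. {\em If the time translations $\theta_\varepsilon$ with $\varepsilon>0$ map $\M$ into itself, then $\M$ is future reflecting.} Indeed, let $p\in\ov{I^-(w)}$ and $w\ll q$. For small $\varepsilon$ we have $\theta_{-\varepsilon}p\in I^-(p)\subset I^-(w)$, and therefore $p\ll\theta_\varepsilon w\ll q$.

\begin{example}[Causally continuous, but the CLT is not good]\label{ex:cover}
Let $\Sigma=\{(r,\phi):r>0,\ \phi\in\R\}$, with metric $dr^2+r^2d\phi^2$, be the universal cover of the punctured Euclidean plane. Its distance satisfies $|r-r'|\le d\le r+r'$, with $d=r+r'$ when $|\phi-\phi'|\geq\pi$. The product spacetime $\M=\R\times\Sigma$, with coordinates $(t,r,\phi)$, is causally continuous by the observation above and its time dual.

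The curve $s\mapsto(-2s,s,0)$, with $s$ decreasing to $0$, generates the TIP $P=\{t<-r\}$. Let $p_n=(1,1,n)$. Then $I^-(p_n)$ coincides with $P$ on $\{|\phi-n|\geq\pi\}$, so $p_n\to P$ in the CLT. Now $P\subset I^-(p_0)$ and $p_0\ll q:=(2,1,0)$, so $P\in\hat I^-(q)$. But $p_n\notin I^-(q)$ for $n\geq4$. Hence $\hat I^-(q)$ is not open in the CLT, and $\tau_*\neq\tau_c$.
\end{example}

\begin{example}[A good metrizable topology without causal continuity]\label{ex:one}
Let $\M=\mathbb L^2\setminus\{z=0,\ t\le0\}$, which is future reflecting. The point $(1,1)$ lies in $\ov{I^+((-1,-1))}$ but not in $I^+((-2,-1))$, so $\M$ is not past reflecting.

It is, however, weakly past reflecting. Let $W$ be a past set and $x\in W$. Suppose first that $W\cap I^+(x)$ contains a point $y_0$ of the cone $\{t>|z|\}$. Inside this cone, futures are those of $\mathbb L^2$. So any $y\in W\cap I^+(y_0)$ satisfies $\ov{I^+(y)}\subset I^+(y_0)\subset I^+(x)$.

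Otherwise $x$ and $W\cap I^+(x)$ lie on one side of the axis, say in $\{z<0\}$. Take any $y\in W\cap I^+(x)$. Each point of $\ov{W\cap I^+(y)}$ has $z\le0$ and lies in the causal future of $y$ in $\mathbb L^2$. So the straight segment from $x$ to that point is timelike and lies in $\M$.

By Theorem \ref{main}, $\hM$ has a good Polish topology, but no good metrizable topology contains the CLT.
\end{example}

\begin{example}[Future reflecting, with no good metrizable topology]\label{ex:many}
Let
\[
\M=\mathbb L^2\setminus\bigcup_{n\geq1}\{z=n,\ t\le2n\},
\]
which is future reflecting. Put $x=(0,0)$ and $p_n=(2n+\frac12,n+\frac12)$. A timelike curve from $x$ can cross $z=n$ only at a time $t>2n$, so $p_n\notin I^+(x)$.

Let $y=(t_0,z_0)$ be any point of $\M$. For $n$ large and any $\varepsilon>0$, we can move vertically from $y$ and then travel to the right with speed $2/3$, arriving at $(2n+\varepsilon,n)$. The second leg starts at time $\frac n2+\frac32z_0+\varepsilon>t_0$, and it meets $z=k$, for $k\le n$, at time $2n+\varepsilon-\frac32(n-k)>2k$. So the curve lies in $\M$, and it follows that $p_n\in\ov{I^+(y)}$.

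Thus weak past reflectivity fails for $W=\M$. The completion has a good second countable Hausdorff topology, but no good metrizable one.
\end{example}

The last example shows that giving up (G3) altogether would not make all completions metrizable.

\begin{example}[No metrizable topology satisfies (G2) and (G4)]\label{ex:stair}
Let $h:\R\to\R$ be the continuous function equal to $n$ on $[2n,2n+1]$ and with slope $1$ on $[2n+1,2n+2]$, for $n\in\mathbb Z$. Then $(t-1)/2\le h(t)\le t/2$. Remove from $\mathbb L^2$ the vertical parts of the graph $\Gamma=\{z=h(t)\}$:
\[
\M=\mathbb L^2\setminus\bigcup_{n\in\mathbb Z}\{z=n,\ 2n\le t\le2n+1\}.
\]
What remains of $\Gamma$ consists of open null segments, which future-directed timelike curves cross only from right to left. So the timelike lines $\gamma_\pm(t)=(t,\frac t2\pm1)$ generate distinct TIPs $P_\pm$, because $P_+\subset\{z>h(t)\}$ while $\gamma_-\subset P_-$.

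Let $a=(t_0,z_0)$ lie strictly between $\Gamma$ and $\gamma_\pm$. The two null rays $z=z_0\pm|t-t_0|$ avoid $\Gamma$, since $h$ is $1$-Lipschitz, and they meet $\gamma_\pm$ with $|t-t_0|\le3$. Hence $\gamma_\pm(t_0-4)\ll a\ll\gamma_\pm(t_0+4)$. It follows that, for any $y_\pm\in P_\pm$ and all large $n$, the point $(2n+\frac32,n+\frac12)\in\Gamma\cap\M$ belongs to both $\ov{P_+\cap I^+(y_+)}$ and $\ov{P_-\cap I^+(y_-)}$.

By Lemma \ref{tails}(a), in a topology satisfying (G2) and (G4) every closed neighborhood of $P_+$ meets every closed neighborhood of $P_-$. Such a topology is not metrizable.
\end{example}

\section{Appendix: proof of the local lemma}

We prove Lemma \ref{local} by a Gronwall-type deformation of curves, a standard device in causality theory (compare \cite{CG}). Around the given point there is a chart $(t,z)\in(-\delta,\delta)\times V_0$ in which $g=-\Lambda\,dt^2+g_t$, with $\Lambda>0$, $g_t$ Riemannian and $\partial_t$ future-directed. At boundary points this is \cite[Cor.~2.5]{AFS}. At interior points it is obtained in the same way, by flowing along the gradient of a local temporal function.

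Put $N(t,z,\xi)=(g_t(\xi,\xi)/\Lambda)^{1/2}$. A curve in the chart is future-directed timelike exactly when $\dot t>N(t,z,\dot z)$. After shrinking the chart, smoothness and homogeneity give a constant $L>0$ such that
\[
N(t',z,\xi)\le(1+L|t'-t|)\,N(t,z,\xi).
\]
Let $K$ be any compact neighborhood of the point inside the chart. For small $\varepsilon>0$ the maps
\[
\psi^\pm_\varepsilon(t,z)=(t\pm\varepsilon e^{\pm Lt},z)
\]
send $K$ into the chart, and $\psi_\varepsilon^-(y)\ll y\ll\psi_\varepsilon^+(y)$ for $y\in K$. Applying $\psi_\varepsilon^\pm$ to a curve multiplies $\dot t$ by $1+L\varepsilon e^{\pm Lt}$, and multiplies $N$ by at most the same factor. So these maps send future-directed timelike curves in $K$ to future-directed timelike curves.

Let $x_n\to x$ and $r_n\to r$ be as in the lemma. If $r\ll q$, fix $\varepsilon$ so small that $\psi^+_\varepsilon(r)\ll q$. Since $\ll$ is open, for large $n$ we get
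\[
x\ll\psi_\varepsilon^+(x_n)\ll\psi_\varepsilon^+(r_n)\ll q.
\]
Thus $I^+(r)\subset I^+(x)$. Likewise, if $q\ll x$, then $q\ll\psi_\varepsilon^-(x_n)\ll\psi_\varepsilon^-(r_n)\ll r$ for small $\varepsilon$ and large $n$. Thus $I^-(x)\subset I^-(r)$.\qed

\end{document}
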